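\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{\textbf{A}\hspace{-3pt}}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Aref}[1]{\textbf{A}\ref{#1}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Lipschitz bounds for the Langevin transport map}
\author{Claude}
\date{Autonomous unpublished manuscript}

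\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case Lipschitz constant of the Langevin transport map of Kim and Milman from an $\alpha$-uniformly $\log$-concave measure onto an $L$-$\log$-Lipschitz perturbation. In every dimension $d\geq2$ its logarithm equals $L(\sqrt\alpha+L+M)/\alpha$ up to universal factors, where $M$ is the square root of a bound on the second derivative of the potential, or the cube root of a bound on the third. The upper bound is explicit. It extends to asymptotically convex potentials, replacing the doubly exponential estimate of Conforti and Eichinger by a single exponential, and it holds under a regularity condition that allows both derivatives to be unbounded. Without a regularity condition, we show that there may be no Lipschitz transport map at all. We also bound the Brenier map in this setting, with polynomial dependence on the third derivative.
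\end{abstract}

\section{Introduction}
This paper identifies the size of the Lipschitz constant of the Langevin transport map \cite{KM12} from a probability measure $\mu\propto e^{-U}\De x$ on $\bbR^d$ to $\nu\propto e^{-W}\mu$, where $W$ is $L$-Lipschitz. Since Caffarelli's contraction theorem \cite{Caf00}, dimension-free estimates of this kind have served to carry functional inequalities from $\mu$ to $\nu$; see \cite{MS23}.

Fathi, Mikulincer and Shenfeld \cite{FMS24} treated potentials with $\nabla^2U\succeq\alpha>0$ and third derivative bounded by $C_3$. They obtained the Lipschitz constant
\begin{equation}\label{eq:FMS}
\exp\Big(\frac{5L^2}{\alpha}+\frac{5\sqrt\pi L}{\sqrt\alpha}+\frac{LC_3}{2\alpha^2}\Big);
\end{equation}
see also \cite{Lop25}. Using coupling by reflection, Conforti and Eichinger \cite[Theorem 2.3]{CE25} weakened uniform convexity to asymptotic convexity, and allowed a bound $C_2$ on the Hessian in place of $C_3$. Their constants are at least doubly exponential in $L$. For a Gaussian source, Brigati and Pedrotti \cite{BP25} reached $\exp(L^2/2\alpha+2L/\sqrt\alpha)$, and Chaintron, Conforti and Eichinger \cite{CCE25} covered asymptotically $\log$-concave targets.

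Other maps have been studied more recently. Chaintron and Picco \cite{CP26} use a Dacorogna--Moser construction when $W$, $\nabla^2U$ and $\nabla^3U$ are all bounded. Gw\'o\'zd\'z \cite{Gwo26} proved that the Brenier map is Lipschitz with a dimension-free constant when $\alpha\preceq\nabla^2U\preceq C_2$, which settles a conjecture of \cite{FMS24}.

For $\nabla^2U\succeq\alpha>0$, our main result bounds the Lipschitz constants of the Langevin transport map and of its inverse by
\begin{equation}\label{eq:intro}
\exp\Big(\frac{L^2}{2\alpha}+\frac{2L}{\sqrt\alpha}+\frac{2LM}{\alpha}\Big),\qquad M=\min\{C_2^{1/2},C_3^{1/3}\}.
\end{equation}
This is smaller than \eqref{eq:FMS} for all values of the parameters, and for $M=0$ it is the Gaussian bound of \cite{BP25}. The same formula holds for asymptotically convex potentials, under a single regularity assumption that contains both alternatives of \cite{CE25}.

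We then prove that \eqref{eq:intro} is optimal up to a universal factor in the exponent, over the whole range of parameters, and that the regularity assumption cannot be dropped for any transport map. The exponential dependence on $M$ turns out to be a feature of the Langevin construction. Extending the method of \cite{Gwo26}, we show that under the hypotheses of \cite{FMS24} the Brenier map has a Lipschitz constant of order at most $\sqrt{C_3}$ for large $C_3$.

Section \ref{sec:main} recalls the construction and states the results. Section \ref{sec:coupling} puts coupling by reflection in the form of a comparison principle, which Section \ref{sec:hess} uses to prove the upper bound. The lower bounds are in Section \ref{sec:lower}, and the Brenier map is treated in Section \ref{sec:brenier}.

\section{The Langevin transport map and main results}\label{sec:main}
\subsection{Construction of the map}
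Let $(P_t)_{t\geq0}$ be the semigroup of the Langevin dynamics
\[
\De X_t=-\nabla U(X_t)\De t+\sqrt2\,\De B_t,
\]
and put $V_t=-\log P_te^{-W}$. Consider the flow
\begin{equation}\label{eq:flow}
\frac{\De}{\De t}S_t=\nabla V_t(S_t),\qquad S_0=\Id .
\end{equation}
It carries $\nu$ to the law at time $t$ of the dynamics started from $\nu$. The Langevin transport map is $T=S^{-1}$, where $S=\lim_{t\to\infty}S_t$. The first part of the next lemma is standard, see \cite{MS23}.

\begin{lemma}\label{lem:flow}
Let $g,h\in L^1(0,\infty)$, and let $(V_t)_{t>0}$ be any measurable family of $C^1$ functions with
\begin{equation}\label{eq:gh}
\|\nabla V_t\|_\infty\leq g(t),\qquad \Lip(\nabla V_t)\leq h(t).
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item For $t\in[0,\infty]$ the map $S_t$ is a well-defined bijection, and $S_t$ and $S_t^{-1}$ are Lipschitz with constant $\exp\int_0^th$.
\item If families $V^n$ satisfy \eqref{eq:gh} and $V^n_t\to V_t$ pointwise for each $t$, then $V$ satisfies \eqref{eq:gh} and $S^n\to S$ pointwise.
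\end{enumerate}
\end{lemma}
\begin{proof}
Since $g$ and $h$ are integrable, the Cauchy--Lipschitz theorem and Gr\"onwall's lemma apply on $[0,\infty]$ in both time directions. This gives (i). In (ii) the gradients are equibounded and equi-Lipschitz, so $\nabla V^n_t\to\nabla V_t$ locally uniformly. By Gr\"onwall's lemma and dominated convergence,
\[
|S^n(x)-S(x)|\leq e^{\int_0^\infty h}\int_0^\infty|\nabla V^n_t-\nabla V_t|(S_t(x))\,\De t\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Assumptions and results}
As in \cite{Ebe16,CE25}, convexity is measured by the profile
\[
\kappa_U(r)=\inf\Big\{\frac{\ip{\nabla U(x)-\nabla U(y)}{x-y}}{|x-y|^2}:|x-y|=r\Big\}.
\]
Let $\mathsf K$ be the set of continuous $\kappa:(0,\infty)\to\bbR$ with $\int_0^1r\kappa^-(r)\De r<\infty$ and $\liminf_{r\to\infty}\kappa(r)>0$. Matrix norms are operator norms.

\begin{assumption}\label{ass:1}
$U\in C^2(\bbR^d)$ and $\kappa_U\geq\kappa$ for some $\kappa\in\mathsf K$. The function $W$ is $L$-Lipschitz, with $L>0$.
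\end{assumption}

\begin{assumption}\label{ass:2}
There are $M\geq0$ and $U_0,U_1\in C^2(\bbR^d)$ such that $U=U_0+U_1$ and, for all $x,y\in\bbR^d$,
\[
0\preceq\nabla^2U_0(x)\preceq e^{M|x-y|}\nabla^2U_0(y),\qquad \|\nabla^2U_1(x)\|\leq M^2 .
\]
\end{assumption}

The condition on $U_0$ is the variant of self-concordance introduced by Bach \cite{Bac10}.

\begin{remark}\label{rem:ex}
Each of the two regularity hypotheses of \cite{CE25} implies \Aref{ass:2}.
\begin{enumerate}[label=(\roman*)]
\item If $\|\nabla^2U\|\leq C_2$, take $U_0=0$ and $M=C_2^{1/2}$.
\item If $\nabla^2U\succeq\alpha$ with $\alpha\in\bbR$, and $\Lip(\nabla^2U)\leq C_3$, take $M=(C_3^{2/3}+\alpha^-)^{1/2}$ and $U_0=U+M^2|x|^2/2$. Then $\nabla^2U_0\succeq C_3^{2/3}$, so $\nabla^2U_0(x)\preceq(1+C_3^{1/3}|x-y|)\nabla^2U_0(y)$.
\end{enumerate}
The converse fails. For any $A\succeq0$, the potentials $\sum_i\cosh x_i+\ip{Ax}{x}$ and $\sum_ix_i^4+\ip{Ax}{x}$ have unbounded second and third derivatives. They satisfy \Aref{ass:2} in every dimension, with $M=1$, $U_0=U$ and with $M^2=12$, $U_0=U+6|x|^2$ respectively.
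\end{remark}

Our main result uses Eberle's constants $C_\kappa$ and $\lambda_\kappa$, recalled in Proposition \ref{prop:eberle}. They depend on $\kappa$ only.

\begin{theorem}\label{thm:main}
Assume \Aref{ass:1} and \Aref{ass:2}, and set $\ell=L/C_\kappa$, $\lambda=\lambda_\kappa$. Then $T_\#\mu=\nu$, and
\[
\max\{\Lip(T),\Lip(S)\}\leq\exp\Big(\frac{\ell^2}{2\lambda}+\frac{2\ell}{\sqrt\lambda}+\frac{2\ell M}{\lambda}\Big).
\]
If $\nabla^2U\succeq\alpha>0$, this holds with $\ell=L$ and $\lambda=\alpha$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
There is a universal $c>0$ with the following property. For all $d\geq2$, $\alpha,L>0$ and $M\geq\sqrt\alpha$, there exist $U\in C^\infty(\bbR^d)$ and an $L$-Lipschitz $W$ such that
\[
\alpha\preceq\nabla^2U\preceq M^2,\qquad\Lip(\nabla^2U)\leq M^3,\qquad \log\Lip(T)\geq\max\Big\{\frac{L^2}{2\alpha},\frac{cLM}{\alpha}\Big\}.
\]
For $M=\sqrt\alpha$ the potential $U$ is quadratic, so it satisfies \Aref{ass:2} with every constant.
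\end{theorem}

Thus, for $d\geq2$ and $\nabla^2U\succeq\alpha$, the supremum of $\log\Lip(T)$ is comparable to $L(\sqrt\alpha+L+M)/\alpha$ for all values of the parameters. This holds under \Aref{ass:2}, and also in each of the two classes of Remark \ref{rem:ex}. As $L\to\infty$ the supremum is equivalent to $L^2/2\alpha$. The lower bound $L^2/2\alpha$ is an example of Neeman reported in \cite{FMS24}; the new part is the term $LM/\alpha$.

One might hope to remove \Aref{ass:2} by choosing another map. This is impossible.

\begin{theorem}\label{thm:none}
For every $d\geq1$ there is $U\in C^\infty(\bbR^d)$ with $\nabla^2U\succeq1$ such that, for every $L>0$, no Lipschitz map transports $\mu\propto e^{-U}\De x$ to $\nu\propto e^{-Lx_1}\mu$.
\end{theorem}

Another map can, however, improve the dependence on the regularity of $U$.

\begin{theorem}\label{thm:brenier}
Assume \Aref{ass:1}, let $R=\sup\{r>0:r\kappa(r)\leq L\}$, and suppose that
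\[
\omega=\sup_{|x-y|\leq R}\|\nabla^2U(x)-\nabla^2U(y)\|\qquad\text{and}\qquad J=\int_0^{4R}r\kappa^-(r)\log\frac{4R}{r}\,\De r
\]
are finite. Then the Brenier map from $\mu$ to $\nu$ is Lipschitz with constant $5(1+R\sqrt\omega)\,e^{8LR+J}$.
\end{theorem}

\begin{remark}
Under either hypothesis of \cite{CE25}, with $\kappa=\kappa_U$, both $\omega$ and $J$ are finite. Under the hypotheses of \cite{FMS24} the constant is at most $5(1+C_3^{1/2}(L/\alpha)^{3/2})e^{8L^2/\alpha}$. When $\nabla^2U$ is bounded, polynomial dependence on $C_2$ was already available, from \cite{Gwo26} or by composing the maps of \cite{Caf00} and \cite{BP25,CCE25}. Those results do not apply to an unbounded Hessian. We do not claim that the constant in Theorem \ref{thm:brenier} is sharp, nor that Theorem \ref{thm:main} depends optimally on a non-constant profile $\kappa$.
\end{remark}

\section{Coupling by reflection}\label{sec:coupling}
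We use the reflection coupling of \cite{LR86} through its generator. This is the two-point maximum principle, in the spirit of \cite{AC11,PP13}. We first recall Eberle's function \cite{Ebe16}, normalized as in \cite[Proposition 3.3]{CE25}, where explicit formulas are given.

\begin{proposition}\label{prop:eberle}
For $\kappa\in\mathsf K$ there are $C_\kappa\in(0,1]$, $\lambda_\kappa>0$ and $f\in C^1([0,\infty))$, piecewise $C^2$ on $(0,\infty)$, such that
\[
f(0)=0,\qquad C_\kappa\leq f'\leq1,\qquad 4f''(r)-r\kappa(r)f'(r)\leq-\lambda_\kappa f(r).
\]
The last inequality holds for both one-sided second derivatives. For $\kappa\equiv\alpha>0$ we take $f(r)=r$, $C_\kappa=1$ and $\lambda_\kappa=\alpha$.
\end{proposition}

Under \Aref{ass:1} there are $c,C>0$ with
\begin{equation}\label{eq:diss}
\ip{\nabla U(x)}{x}\geq c|x|^2-C .
\end{equation}
Hence $\mu$ has all exponential moments. By It\^o's formula for $\exp(a\sqrt{1+|x|^2})$, so does $X_t$, with bounds that depend only on $c,C,d,t$ and $X_0$.

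For $x\neq y$ write $r=|x-y|$ and $e=(x-y)/r$, and complete $v_1=e$ to an orthonormal basis $(v_i)$. The generator of the reflection coupling is
\[
\cA F(x,y)=\sum_{i=1}^d\frac{\De^2}{\De s^2}\Big|_{s=0}F\big(x+sv_i,\,y+s(\Id-2ee^\top)v_i\big)-\ip{\nabla U(x)}{\nabla_xF}-\ip{\nabla U(y)}{\nabla_yF}.
\]
It acts as $\Delta-\nabla U\cdot\nabla$ on functions of $x$ alone or of $y$ alone. On functions of $r$,
\begin{equation}\label{eq:radial}
\cA\psi(r)=4\psi''(r)-\psi'(r)\ip{e}{\nabla U(x)-\nabla U(y)} .
\end{equation}

\begin{lemma}\label{lem:comp}
Assume \Aref{ass:1}. Let $F$ be continuous on $[0,\tau]\times\bbR^{2d}$, with $F\leq C(1+|x|+|y|)$, and $F\leq0$ when $t=0$ or $x=y$. Suppose that for some $K\geq0$
\[
(\partial_t-\cA)F\leq K(F+|\nabla F|)\qquad\text{on }\{F>0\},
\]
where $\nabla=(\nabla_x,\nabla_y)$, the time derivative is taken from the left, and the second derivatives in $s$ from the right. Then $F\leq0$.
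\end{lemma}
\begin{proof}
Let $\rho=1+|x|^2+|y|^2$. By \eqref{eq:diss} there is $K'$ with $\cA\rho+K(\rho+|\nabla\rho|)<K'\rho$. If $F$ is positive somewhere, then $F/(e^{K't}\rho)$ attains a maximum $m>0$ at a point with $t>0$ and $x\neq y$. The function $F-me^{K't}\rho$ attains its maximum $0$ at that point, so there
\[
(\partial_t-\cA)F\geq me^{K't}(K'\rho-\cA\rho)>Kme^{K't}(\rho+|\nabla\rho|)=K(F+|\nabla F|).
\]
This is a contradiction.
\end{proof}

\section{Bounds on the Hessian}\label{sec:hess}
In this section \Aref{ass:1} and \Aref{ass:2} hold, and $G(t)=\ell e^{-\lambda t}$. Until the proof of Theorem \ref{thm:main} we also assume that $U_0,U_1,W$ are smooth and that $\nabla^2W$ is bounded. By local parabolic regularity, $V$ is then smooth on $[0,\infty)\times\bbR^d$ and solves
\begin{equation}\label{eq:HJB}
\partial_tV=\Delta V-\nabla U\cdot\nabla V-|\nabla V|^2,\qquad V_0=W .
\end{equation}
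The gradient estimate is \cite[Proposition 4.1]{CE25}. We include a short proof.

\begin{proposition}\label{prop:grad}
For all $t\geq0$, $\|\nabla V_t\|_\infty\leq G(t)$.
\end{proposition}
\begin{proof}
Since $\nabla^2U\succeq-M^2$, synchronous coupling shows that $V_t$ is $Le^{M^2t}$-Lipschitz. Let $F=V_t(x)-V_t(y)-G(t)f(r)$. It is nonpositive at $t=0$ because $f(r)\geq C_\kappa r$. By \eqref{eq:radial}, \eqref{eq:HJB} and Proposition \ref{prop:eberle},
\[
(\partial_t-\cA)F\leq|\nabla V_t(y)|^2-|\nabla V_t(x)|^2=-\ip{\nabla V_t(x)+\nabla V_t(y)}{\nabla_xF+\nabla_yF}.
\]
Lemma \ref{lem:comp} gives $F\leq0$, and we conclude with $f(r)\leq r$.
\end{proof}

As in \cite{CE25}, we next estimate $|\nabla V_t(x)-\nabla V_t(y)|$ along the reflection coupling. There, the nonlinear term of \eqref{eq:HJB} is absorbed into the convexity profile, which costs an exponential. Here we keep it and use a barrier adapted to it. The barrier is a deformation of the stationary solution $2G\tanh(Gr/2)$ of $4\psi''+2\psi\psi'=0$, a profile that also appears in \cite{Con24}. Primes denote derivatives in $r$. The construction is postponed to the appendix.

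\begin{lemma}\label{lem:barrier}
Let $\delta>0$ and $\beta(t)=\max\{\lambda,1/(2t+2\delta)\}$. There is a continuous function $\psi(t,r)$ on $[0,\infty)^2$, concave and nondecreasing in $r$, with $\psi(t,0)=0$ and the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\psi(0,r)\geq2\ell\min\{1,r/(\pi\sqrt{2\delta})\}$.
\item $\psi'(t,0)=G^2+G\sqrt{\lambda+\beta+13M^2/4}$.
\item Where $\psi<2G$, the function $\psi$ is smooth in $r$ and has a left derivative in $t$, and
\[
\psi'\geq MG/2,\qquad\partial_t\psi\geq4\psi''+2\psi\psi'+M^2(\psi+2G).
\]
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:hess}
For all $t>0$,
\[
\|\nabla^2V_t\|_\infty\leq h(t):=G(t)^2+G(t)\sqrt{\lambda+\max\{\lambda,1/(2t)\}}+2MG(t).
\]
\end{theorem}
\begin{proof}
Set $Y=\nabla V_t$, $D=|Y(x)-Y(y)|$ and $F=D-\psi(t,r)$. We have $D\leq2G$, and $D\leq\|\nabla^2W\|_\infty r$ at $t=0$. By Lemma \ref{lem:barrier}(i), $F\leq0$ at $t=0$ once $\delta$ is small.

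Consider a point where $F>0$. There $\psi<D\leq2G$, so Lemma \ref{lem:barrier}(iii) applies. By concavity, $r\psi'\leq\psi<D$. Put $u=(Y(x)-Y(y))/D$ and
\[
\cB=\cA-2Y(x)\cdot\nabla_x-2Y(y)\cdot\nabla_y .
\]
Differentiating \eqref{eq:HJB} gives $\partial_tY=\Delta Y-(\nabla U+2Y)\cdot\nabla Y-\nabla^2U\,Y$. Since the norm is convex,
\[
(\partial_t-\cB)D\leq-\ip{u}{\nabla^2U(x)Y(x)-\nabla^2U(y)Y(y)} .
\]
Together with \eqref{eq:radial}, this yields
\begin{equation}\label{eq:key}
(\partial_t-\cB)F\leq-\partial_t\psi+4\psi''+2D\psi'-\cE(U),
\end{equation}
where
\[
\cE(U)=\psi'\ip{e}{\nabla U(x)-\nabla U(y)}+\ip{u}{\nabla^2U(x)Y(x)-\nabla^2U(y)Y(y)}.
\]
With $Y$ held fixed, $\cE$ is linear, so $\cE(U)=\cE(U_0)+\cE(U_1)$. The bound on $\nabla^2U_1$ gives
\[
\cE(U_1)\geq-M^2(r\psi'+2G)\geq-M^2(\psi+2G).
\]

We claim that $\cE(U_0)\geq0$. For $s\in[0,1]$ let $x_s=y+s(x-y)$, $H_s=\nabla^2U_0(x_s)$ and $Y_s=(1-s)Y(y)+sY(x)$, so that $|Y_s|\leq G$. Differentiating $\nabla U_0(x_s)$ and $H_sY_s$ in $s$, we get
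\[
\cE(U_0)=\int_0^1\Big(r\psi'H_s[e,e]+DH_s[u,u]+r\nabla^3U_0(x_s)[Y_s,e,u]\Big)\De s .
\]
By \Aref{ass:2}, $|\nabla^3U_0[v,w,w]|\leq M|v|\nabla^2U_0[w,w]$ for all $v,w$. Polarizing with $w=e\pm u$ gives
\[
|\nabla^3U_0(x_s)[Y_s,e,u]|\leq\frac{MG}{2}\big(H_s[e,e]+H_s[u,u]\big).
\]
The claim follows because $D\geq r\psi'$ and $\psi'\geq MG/2$.

Insert these two bounds and $D=\psi+F$ into \eqref{eq:key}. Lemma \ref{lem:barrier}(iii) then gives $(\partial_t-\cB)F\leq2\psi'F$. As $\psi'$ and $Y$ are bounded, Lemma \ref{lem:comp} shows that $F\leq0$. Hence $\|\nabla^2V_t\|_\infty\leq\psi'(t,0)\leq h(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U^n,W^n$ be mollifications of $U,W$. They satisfy \Aref{ass:1} and \Aref{ass:2} with the same $\kappa,L,M$, as well as the extra assumptions of this section. They also satisfy \eqref{eq:diss} uniformly in $n$. The associated diffusions converge almost surely and have uniformly bounded exponential moments, so $V^n_t\to V_t$ pointwise. By Proposition \ref{prop:grad}, Theorem \ref{thm:hess} and Lemma \ref{lem:flow}, $V$ satisfies \eqref{eq:gh} with $g=G$. Therefore $S$ and $T$ are Lipschitz with constant $\exp\int_0^\infty h$, and Lemma \ref{lem:integral} gives the stated bound.

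It remains to check the transport property. Normalize $W$ so that $\nu=e^{-W}\mu$. By reversibility, the dynamics started from $\nu$ has law $\mu_t=e^{-V_t}\mu$, which solves $\partial_t\mu_t+\nabla\cdot(\mu_t\nabla V_t)=0$. In view of \eqref{eq:gh}, solutions of this continuity equation are given by the flow \cite[Proposition 8.1.8]{AGS08}, so $\mu_t=(S_t)_\#\nu$. Since $\|\nabla V_t\|_\infty\to0$ and $\int e^{-V_t}\De\mu=1$, dominated convergence gives $\mu_t\to\mu$. Thus $S_\#\nu=\mu$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
\subsection{Optimality of the exponent}
Far from the origin, the Langevin dynamics travels quickly along a deterministic curve. A potential that varies slowly along this curve acts on the fluctuations as a time-dependent potential. The flow \eqref{eq:flow}, on the other hand, moves points only by $O(L)$. We use this to create a strongly attracting line for the flow that persists for all later times.

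\begin{proposition}\label{prop:lower}
There are universal constants $c>0$ and $C\geq1$ such that the following holds. If $L>0$ and $m\geq C\max\{1,L\}$, there exist $U\in C^\infty(\bbR^2)$ and a linear function $W$ with
\begin{equation}\label{eq:Ubounds}
\tfrac12\preceq\nabla^2U\preceq Cm^2,\qquad\Lip(\nabla^2U)\leq Cm^3,\qquad|\nabla W|\leq CL,
\end{equation}
and $\log\Lip(T)\geq cLm$.
\end{proposition}
\begin{proof}
\emph{Step 1: the potential.} Let $\bn=(1,1)/\sqrt2$, $\chi(z)=\sqrt{1+z^2}$ and $\eta=m^{-2}$. Fix a nonnegative $b\in C_c^\infty((0,1))$ with $\int b=1$, and a smooth convex $Q$ with $Q'(z)=z^+$ for $|z|\geq1$. For large $N$ define
\begin{gather*}
U^N(x)=\frac{|x|^2}{2}+Q\big(m\ip{\bn}{x-Ne_1}\big)+\Theta^N(x),\qquad W(x)=L(\theta x_1+x_2),\\
\Theta^N(x)=b\Big(m^2\log\frac{N}{x_1}\Big)\sqrt N\tanh\frac{\chi(mx_2)}{\sqrt N},
\end{gather*}
with $\Theta^N=0$ for $x_1\leq0$. The universal constant $\theta$ is chosen in Step 3.

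On the support of $\Theta^N$ we have $N/3\leq x_1\leq N$. So, for fixed $m$, every partial derivative of $\Theta^N$ of order at most three that involves $x_1$ is $O(N^{-1/2})$, uniformly in $x$. Moreover, for $k=1,2,3$,
\[
\partial_2^k\Theta^N=m^k\,b\Big(m^2\log\frac{N}{x_1}\Big)\tanh'\Big(\frac{\chi(mx_2)}{\sqrt N}\Big)\chi^{(k)}(mx_2)+O(N^{-1/2}).
\]
Since $Q$ and $\chi$ are convex, \eqref{eq:Ubounds} holds for large $N$. By Section \ref{sec:hess}, the corresponding families $V^N$ satisfy \eqref{eq:gh} with $g,h$ independent of $N$. As $m\geq\max\{1,L\}$, this $h$ satisfies
\begin{equation}\label{eq:short}
\int_0^{2\eta}h(t)\De t\leq C'L/m
\end{equation}
with $C'$ universal.

\emph{Step 2: the limit $N\to\infty$.} Let $\xi$ solve $\dot\xi=-\xi-m^2j^+\bn$, where $j=\ip{\bn}{\xi-e_1}$, with $\xi(\eta)=e_1$. Since $\dot j=-j-m^2j^+-1/\sqrt2$, we have $j>0$ for $t<\eta$ and $j<0$ for $t>\eta$. Consequently $\xi_1(t)\geq e^{\eta-t}>1$ for $t<\eta$, and $\xi(t)=e^{\eta-t}e_1$ for $t\geq\eta$.

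Start the Langevin dynamics of $U^N$ at $N\xi(0)+y$. The process $\Xi^N_t=X_t-N\xi(t)$ starts at $y$, and its drift at the point $z$ is
\[
-z-m\bn\Big[Q'\big(mNj+m\ip{\bn}{z}\big)-(mNj)^+\Big]-\nabla\Theta^N(N\xi+z).
\]
This drift is Lipschitz in $z$ and bounded at $z=0$, uniformly in $t$ and $N$. For $t\neq\eta$ it converges pointwise to
\[
-z-m^2\ip{\bn}{z}\bn\,\mathbf 1_{\{t<\eta\}}-m\,b(m^2t-1)\chi'(mz_2)e_2 .
\]
Let $\Xi$ be the diffusion with this limiting drift and the same noise, started at $y$. By Gr\"onwall's lemma, $\Xi^N_t\to\Xi_t$ almost surely, and $|\Xi^N_t|\leq C_{t,m}(1+|y|+\sup_{s\leq t}|B_s|)$. Since $W$ is linear,
\[
V^N_t(N\xi(0)+y)-NW(\xi(t))\longrightarrow\bar V_t(y):=-\log\bbE\,e^{-W(\Xi_t)} .
\]
Let $\bar S_t$ be the flow of $\nabla\bar V_t$ and $\bar S=\bar S_\infty$. By Lemma \ref{lem:flow}(ii), $\bar V$ satisfies \eqref{eq:gh}, and $S^N(N\xi(0)+y)-N\xi(0)\to\bar S(y)$. Hence $\liminf_N\Lip(T^N)\geq\Lip(\bar S^{-1})$, and it suffices to bound $\Lip(\bar S^{-1})$ from below.

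\emph{Step 3: the form of $\bar V$.} The rescaled process $Z(\sigma)=m\Xi_{\eta\sigma}$ solves, with a new Brownian motion,
\[
\De Z=-\Big[\eta Z+\ip{\bn}{Z}\bn\,\mathbf 1_{\{\sigma<1\}}+b(\sigma-1)\chi'(Z_2)e_2\Big]\De\sigma+\sqrt2\,\De B_\sigma .
\]
On $[0,1]$ this equation is linear. So $Z(1)=w+\zeta$, where
\[
w=mAy,\qquad A=\exp(-\eta\Id-\bn\bn^\top),
\]
and $\zeta$ is centred Gaussian with covariance $2\int_0^1\exp(-2\sigma(\eta\Id+\bn\bn^\top))\De\sigma$. On $[1,2]$ the coordinates decouple, and the first is an Ornstein--Uhlenbeck process. For the second, let $\phi_\eta(z)$ be the value at time $1$ of the solution of
\[
\De\phi=-(\eta\phi+b(\sigma)\chi'(\phi))\De\sigma+\sqrt2\,\De B_\sigma,\qquad\phi(0)=z,
\]
taken independent of $\zeta$. After time $2\eta$, $\Xi$ is an Ornstein--Uhlenbeck process. Therefore, for $t\geq2\eta$ and up to a function of $t$ alone,
\[
\bar V_t(y)=\eps\big[\theta e^{-\eta}w_1+\Gamma_{\eps,\eta}(w_2)\big],\qquad\eps=\eps(t)=\frac Lm e^{2\eta-t},
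\]
where
\begin{equation}\label{eq:Gamma}
\Gamma_{\eps,\eta}(u)=-\frac1\eps\log\bbE\exp\Big(-\eps\big[\theta e^{-\eta}\zeta_1+\phi_\eta(u+\zeta_2)\big]\Big).
\end{equation}

By Lemma \ref{lem:Gamma}, as $(\eps,\eta)\to0$ these functions converge in $C^2_{\rm loc}$ to $\Gamma(u)=\bbE\,\phi_0(u+\zeta_2)$, where $\zeta$ is taken at $\eta=0$. The function $\Gamma$ does not depend on $\theta$, $m$ or $L$. Since $|\chi'|\leq1$ and $\chi'(\pm\infty)=\pm1$, the function $\Gamma(u)-u$ is bounded and tends to $\mp1$ as $u\to\pm\infty$. It is thus not convex, and there is $u_*$ with $\Gamma''(u_*)<0$. The second row of $A^2$ is $e^{-2\eta}(-a_1,a_2)$, where $a_1=(1-e^{-2})/2$ and $a_2=(1+e^{-2})/2$. We choose
\[
\theta=a_2\Gamma'(u_*)/a_1 .
\]

\emph{Step 4: contraction of areas.} In the variable $w$ the flow reads $\dot w=m^2A^2\nabla_w\bar V_t$. For $t\geq2\eta$ the right-hand side depends only on $t$ and $w_2$, and
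\[
\dot w_2=m^2\eps(t)e^{-2\eta}\,v_{\eps(t),\eta}(w_2),\qquad v_{\eps,\eta}=a_2\Gamma'_{\eps,\eta}-a_1\theta e^{-\eta}.
\]
As $(\eps,\eta)\to0$, we have $v_{\eps,\eta}\to a_2(\Gamma'-\Gamma'(u_*))$ in $C^1_{\rm loc}$. Hence there are a compact interval $I$ around $u_*$ and universal $c_0,\eps_0>0$ with the following property. For $\eps,\eta\leq\eps_0$, the function $v_{\eps,\eta}$ is positive at the left end of $I$, negative at the right end, and satisfies $v'_{\eps,\eta}\leq-c_0$ on $I$.

Take $C$ so large that $L/m\leq\eps_0$ and $\eta\leq\min\{\eps_0,1/4\}$. Then $I$ is invariant for $w_2$ after time $2\eta$. Since $m^2\int_{2\eta}^\infty\eps(t)\De t=Lm$, distances in $I$ are multiplied by at most $e^{-c_0Lm/2}$ between times $2\eta$ and $\infty$.

The corresponding flow map $\bar S\circ\bar S_{2\eta}^{-1}$ has the form $(w_1,w_2)\mapsto(w_1+F_1(w_2),F_2(w_2))$. So it multiplies the area of the rectangle $[0,1]\times I$ by at most $e^{-c_0Lm/2}$. Ratios of areas are the same in the variables $w$ and $y$, whence $\Lip(\bar S_{2\eta}\circ\bar S^{-1})\geq e^{c_0Lm/4}$. By \eqref{eq:short} and Lemma \ref{lem:flow}(i),
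\[
\log\Lip(\bar S^{-1})\geq\frac{c_0Lm}{4}-\frac{C'L}{m}\geq\frac{c_0Lm}{8},
\]
provided $C$ is large enough. We conclude by taking $U=U^N$ with $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
A dilation of space multiplies $\sqrt\alpha$, $L$ and $M$ by the same factor and preserves $\Lip(T)$. So we may assume $\alpha=1/2$.

For $U=\alpha|x|^2/2$ and $W=-L|x_1|$, the map $T$ acts only on $x_1$, as the increasing rearrangement. This rearrangement is odd, and its derivative at $0$ is
\[
\int e^{L|x_1|}\De\mu\geq\max\big\{e^{L^2/2\alpha},e^{L\sqrt{2/(\pi\alpha)}}\big\}.
\]
This proves the theorem when $M\leq C^2\max\{1,L\}$. Otherwise, apply Proposition \ref{prop:lower} with $L/C$ and $M/C$ in place of $L$ and $m$, and add $d-2$ Gaussian coordinates. Of the two examples, keep the one with the larger Lipschitz constant.
\end{proof}

\begin{remark}
In Proposition \ref{prop:lower} the perturbation is linear. By Caffarelli's theorem, the Brenier map between the same two measures is $O(m)$-Lipschitz. The Langevin transport map can therefore be exponentially worse than the Brenier map, even between two uniformly $\log$-concave measures in the plane.
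\end{remark}

\subsection{Necessity of a regularity assumption}
\begin{proof}[Proof of Theorem \ref{thm:none}]
Let $U(x)=u(|x|)$, where $u(0)=u'(0)=0$ and $u''=1+\sum_{k\geq1}b_k$. The functions $b_k$ are defined inductively. Given $u$ on $[0,k-1]$, set
\[
\delta_k=\frac{1}{2u'(k-1)+2},\qquad a_k=\frac{e^{k^2}}{\delta_k},
\]
and let $b_k\geq0$ be smooth, supported in $(k-1/(2a_k),k)$, with integral $a_k$. Then $U$ is smooth, $\nabla^2U\succeq1$, and
\[
u'(k)\geq a_k,\qquad u(k)-u(k-\delta_k)\leq\delta_k(u'(k-1)+1)+\tfrac12=1 .
\]
Let $E_k=\{z:k-\delta_k\leq|z|\leq k,\ z_1\geq k/2\}$. With constants independent of $k\geq2$,
\[
\nu(E_k)\geq c\,\delta_kk^{d-1}e^{-u(k)-Lk},\qquad\mu(|x|>k)\leq C\,a_k^{-1}k^{d-1}e^{-u(k)} .
\]
So $\nu(E_k)>\mu(|x|>k)$ for large $k$.

Suppose that a $K$-Lipschitz map $\Phi$ transports $\mu$ to $\nu$. For large $k$ there is then $x$ with $|x|\leq k$ and $\Phi(x)\in E_k$. We have $\mu(B(x,r))\leq\nu(B(\Phi(x),Kr))$ for all $r>0$. Letting $r\to0$ gives
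\[
e^{-u(k)}\leq e^{-U(x)}\leq CK^de^{-U(\Phi(x))-Lk/2}\leq CK^de^{1-u(k)-Lk/2},
\]
which is false for large $k$.
\end{proof}

\section{Bounds on the Brenier map}\label{sec:brenier}
We prove Theorem \ref{thm:brenier}. The maximum principle for a Taylor remainder, taken jointly in the base point and the increment, is the method of Gw\'o\'zd\'z \cite{Gwo26}. We combine it with a bound on the displacement, so that Hessians of $U$ need only be compared at nearby points. Displacement bounds under uniform convexity appear in \cite{CPS23,KMP24,Gwo26}.

Assume first that $U$ and $W$ are smooth. By \cite[Corollary 1]{CF19}, the Brenier map $\nabla\varphi$ between two smooth positive densities on $\bbR^d$ is a smooth diffeomorphism. In particular $\varphi$ is superlinear, and we normalize it by $\min\varphi=0$. With $\tilde U=U+W$ and a suitable additive constant in $W$,
\begin{equation}\label{eq:MA}
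\log\det\nabla^2\varphi=\tilde U(\nabla\varphi)-U .
\end{equation}
By \eqref{eq:diss} and the convexity of $\varphi$, each $f\in\{U,\tilde U,\varphi\}$ satisfies, for some $C$ and all $z\in\bbR^d$, $\eps>0$,
\begin{equation}\label{eq:star}
\ip{\nabla f(z)}{z}\geq-C,\qquad\text{and hence}\qquad f((1+\eps)z)\geq f(z)-C\eps .
\end{equation}

\begin{lemma}\label{lem:disp}
For all $x$, $|\nabla\varphi(x)-x|\leq R$.
\end{lemma}
\begin{proof}
Fix $\delta,\eps>0$. On the set $\{|x-y|=\delta\}$ consider
\[
F(x,y)=\varphi(y)-\varphi((1+\eps)x)-\tfrac12(|y|^2-|x|^2).
\]
By convexity, $\varphi(y)\leq\varphi((1+\eps)x)/(1+\eps)+C_{\eps,\delta}$. As $\varphi$ is superlinear, $F$ attains its maximum, say at $y=x+\delta e$. Varying $e$ and then $x$, we find $\rho\in\bbR$ with
\[
\nabla\varphi(y)=y+\rho e,\qquad(1+\eps)\nabla\varphi((1+\eps)x)=x+\rho e,\qquad\nabla^2\varphi(y)\preceq(1+\eps)^2\nabla^2\varphi((1+\eps)x).
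\]
By \eqref{eq:MA} and \eqref{eq:star}, $\tilde U(y+\rho e)-U(y)\leq\tilde U(x+\rho e)-U(x)+C\eps$. If $\rho>0$, integrating along $[x,y]$ turns this into $\delta(\rho\kappa(\rho)-L)\leq C\eps$. Thus $\limsup_{\eps\to0}\rho\leq R$.

On the other hand, \eqref{eq:star} and $\varphi(y)-\varphi(x)\leq\delta\ip{\nabla\varphi(y)}{e}$ give $\max F\leq\delta\rho+\delta^2/2+C\eps$. Letting $\eps\to0$, we see that the increments of $\varphi-|\cdot|^2/2$ over distance $\delta$ are at most $\delta R+\delta^2/2$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brenier}]
Write $B_f(x,h)=f(x+h)-f(x)-\ip{\nabla f(x)}{h}$. Put $K_0=3(1+R\sqrt\omega)$ and
\[
k(q)=\Big(2Lq+\int_0^qs\kappa^-(s)\De s+\frac{\omega q^2}{2K_0^2}\Big)\mathbf 1_{\{q\leq4R\}},\qquad K=K_0\exp\int_0^{4R}\frac{k(q)}{q}\De q .
\]
Then $K\leq K_0e^{8LR+J+4/9}\leq5(1+R\sqrt\omega)e^{8LR+J}$. Define $\Psi$ by $\Psi(0)=0$ and
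\[
\Psi'(r)=q\iff r=\frac qK\exp\int_0^q\frac{k(s)}{s}\De s .
\]
We have $K_0r\leq\Psi'(r)\leq Kr$. For $0<q<4R$ we also have
\[
\sigma:=\frac{r\Psi''(r)}{\Psi'(r)}=\frac1{1+k(q)}<1 .
\]
We claim that $B_\varphi(x,h)\leq\Psi(|h|)$ for all $x,h$. This implies $\nabla^2\varphi\preceq K$.

Suppose the claim fails, and let $F(x,h)=B_\varphi(x,h)-\Psi(|h|)-\eps\varphi(x)$. By Lemma \ref{lem:disp}, $B_\varphi(x,h)\leq|h|^2/2+2R|h|$, and $\varphi$ grows quadratically. So for small $\eps$ the function $F$ attains its maximum, and this maximum is bounded below by a positive constant. At a maximum point $(x,h)$, write $h=re$ with $|e|=1$. As $\eps\to0$, the length $r$ stays in a compact subset of $(0,\infty)$, and $\eps|x|^2$ stays bounded.

Let $z=\nabla\varphi(x)$, $q=\Psi'(r)$, $A=\nabla^2\varphi(x)$ and $\hat A=\nabla^2\varphi(x+h)$. Then $\eps z\to0$. The first-order conditions are
\[
\nabla\varphi(x+h)=z+qe,\qquad Ah=qe-\eps z .
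\]
Lemma \ref{lem:disp} gives $q\leq r+2R\leq q/3+2R$, so $q\leq3R$. Moreover $A[e,e]=q/r+o(1)$.

Choose an $A$-orthonormal basis $(v_i)$ with $v_1$ parallel to $e$, and let $\tau=-1-1/\sigma\leq-2$. Summing the second derivatives of $F$ in the directions $(v_1,\tau v_1)$ and $(v_i,0)$, $i\geq2$, we obtain
\[
0\geq\tr(A^{-1}\nabla_x^2F)+(2\tau+\tau^2)\frac{\hat A[e,e]}{A[e,e]}-2\tau-\tau^2\frac{\Psi''(r)}{A[e,e]}\geq\tr(A^{-1}\nabla_x^2F)+\frac1\sigma-\sigma-o(1).
\]
Next we use $\tr(A^{-1}\hat A)-d\geq\log\det(A^{-1}\hat A)$, followed by \eqref{eq:MA} and \eqref{eq:star}:
\begin{align*}
\tr(A^{-1}\nabla_x^2F)&\geq B_{\log\det\nabla^2\varphi}(x,h)-\eps d\\
&=B_{\tilde U}(z,qe)-B_U(x,re)+\eps\ip{\nabla\tilde U(z)}{z}-\eps d\\
&\geq B_U(z,qe)-B_U(x,re)-2Lq-C\eps .
\end{align*}
For $s\in[0,1]$, the vector $(z+sqe)-(x+sre)$ is a convex combination of the displacements at $x$ and $x+h$, so its length is at most $R$. Taylor's formula and the definition of $\omega$ then give
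\[
B_U(x,re)\leq\frac{r^2}{q^2}B_U(z,qe)+\frac{\omega r^2}{2}.
\]
We also have $B_U(z,qe)\geq-\int_0^qs\kappa^-(s)\De s$ and $r\leq q/K_0$. Altogether $\tr(A^{-1}\nabla_x^2F)\geq-k(q)-C\eps$. Since $k(q)=1/\sigma-1$, we arrive at $1-\sigma\leq o(1)$. This is absurd, because $k(q)\geq2Lq$ is bounded away from zero. The claim follows.

For general $U$ and $W$, mollification preserves the bounds $\kappa$, $L$ and $\omega$. The Brenier maps of the mollified pairs are $K$-Lipschitz and lie within $R$ of the identity. A subsequence converges locally uniformly to a $K$-Lipschitz gradient of a convex function, which transports $\mu$ to $\nu$. By uniqueness \cite{McC95}, this limit is the Brenier map.
\end{proof}

\appendix
\section{Technical calculations}
\begin{proof}[Proof of Lemma \ref{lem:barrier}]
For $z\in[0,1]$ define $q(t,z)\geq0$ and $p(t,z)$ by
\[
q^2=\frac{\lambda+\beta+M^2}{4}(1-z^2)+\frac{M^2}{2}(1-z)+\frac{M^2}{16},\qquad p=\frac G2(1-z^2)+q .
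\]
Both functions decrease in $z$. Define $z(t,r)$ by $r=\int_0^z\De\zeta/p(t,\zeta)$ for $r\leq r_*(t):=\int_0^1\De\zeta/p(t,\zeta)$, and by $z=1$ for larger $r$. Put $\psi=2Gz$.

For $r<r_*$ we have $z'=p(t,z)$. So $\psi$ is concave, $\psi'\geq2Gq\geq MG/2$ for $r<r_*$, and (ii) holds. From $p\geq\frac12\sqrt{\beta(1-z^2)}$ we get $r_*\leq\pi/\sqrt\beta$, and (i) follows by concavity.

We turn to the differential inequality. Since $\partial_t\beta\geq-2\beta^2$, we have $\partial_t(q^2)\geq-2\beta q^2$. Since $\beta\geq\lambda$, we have $\partial_tG\geq-\beta G$. Hence $\partial_tp\geq-\beta p$, and implicit differentiation gives
\[
\partial_tz=p(t,z)\int_0^z\frac{\partial_tp}{p^2}\De\zeta\geq-\beta rz'\geq-\beta z .
\]
Thus $\partial_t\psi\geq-(\lambda+\beta)\psi$. Finally, $\partial_zp=-Gz+\partial_zq$, $\partial_zq\leq0$ and $p\geq q$, so
\[
4\psi''+2\psi\psi'=8Gp\,\partial_zq\leq4G\,\partial_z(q^2)=-(\lambda+\beta)\psi-M^2(\psi+2G).\qedhere
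\]
\end{proof}

\begin{lemma}\label{lem:integral}
The function $h$ of Theorem \ref{thm:hess} satisfies $\int_0^\infty h\leq\ell^2/(2\lambda)+2\ell/\sqrt\lambda+2\ell M/\lambda$.
\end{lemma}
\begin{proof}
Only the middle term needs an argument. Let $\zeta$ be a standard Gaussian variable, so that $\zeta^2/2$ has density $e^{-s}/\sqrt{\pi s}$, and $\bbE(\zeta^2-1)^+=2/\sqrt{2\pi e}$. Substituting $s=\lambda t$ and using Jensen's inequality, we get
\begin{align*}
\sqrt\lambda\int_0^\infty e^{-\lambda t}\sqrt{\lambda+\max\{\lambda,1/(2t)\}}\,\De t&=\sqrt\pi\,\bbE\sqrt{\frac{\zeta^2+\max\{\zeta^2,1\}}{2}}\\
&\leq\sqrt{\pi\Big(1+\frac1{\sqrt{2\pi e}}\Big)}<2 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:Gamma}
For fixed $\theta$, the functions \eqref{eq:Gamma} converge to $\Gamma$ in $C^2_{\rm loc}(\bbR)$ as $(\eps,\eta)\to0$.
\end{lemma}
\begin{proof}
Let $\gamma_\eta$ be the density of $\zeta$. Its covariance is nondegenerate and continuous in $\eta\in[0,1]$. We have
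\[
\frac{1-e^{-\eps\Gamma_{\eps,\eta}(u)}}{\eps}=\int_{\bbR^2}\frac{1-\bbE\,e^{-\eps(\theta e^{-\eta}z_1+\phi_\eta(z_2))}}{\eps}\,\gamma_\eta(z_1,z_2-u)\,\De z .
\]
Since $|\phi_\eta(z_2)|\leq|z_2|+C(1+\sup_{\sigma\leq1}|B_\sigma|)$, the fraction under the integral is bounded by $Ce^{C|z|}$ for $\eps,\eta\leq1$. It converges pointwise to $\theta z_1+\bbE\,\phi_0(z_2)$. Derivatives in $u$ fall only on the Gaussian density, so by dominated convergence the left-hand side tends to $\Gamma$ in $C^2_{\rm loc}$. Composing with $s\mapsto-\eps^{-1}\log(1-\eps s)$, which tends to the identity in $C^2_{\rm loc}$, gives the result.
\end{proof}

\end{document}
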